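```latex
\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\rk{\operatorname{rk}}
\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}

\title{Projective counterexamples to Beauville's conjecture on Poisson rank strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove Beauville's conjecture on the rank strata of holomorphic
Poisson structures on every projective space of dimension at least five,
and we give counterexamples which persist under all small deformations of
the Poisson structure.
\end{abstract}
\maketitle
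\tableofcontents

\section{Introduction}

In this paper we show that the locus where a Poisson structure on a
projective manifold has a given rank may consist of a single symplectic
leaf. Given a holomorphic Poisson structure $\pi$ on a complex manifold
$X$ and an even integer $s$, set
\[
X_s(\pi):=\{x\in X\mid \rk\pi(x)=s\}.
\]
This is a union of leaves of dimension $s$, and Beauville proposed that it
is always larger than this forces it to be.

\begin{conjecture}[{\cite[Conjecture 5]{Bea11}}]
\label{c_beauville}
Let $(X,\pi)$ be a connected compact Poisson manifold and let $s<\dim X$.
If $X_s(\pi)$ is not empty, then it has a component of dimension greater
than $s$.
\end{conjecture}

The conjecture is studied for projective manifolds in \cite[\S7]{Dru17},
under the name of generalized Bondal conjecture. It holds for projective
threefolds by Druel's classification, \cite{Dru99}, cf.
\cite[\S2]{Bea11}. We show that it is false even for projective space.

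\begin{theorem}[= Corollary \ref{cor_main}]
\label{intro_main}
Let $s\geq2$ be an even integer and let $n>s$.
\begin{enumerate}
\item If $n\leq s+2$, then Conjecture \ref{c_beauville} holds in rank $s$
on every manifold of dimension $n$.
\item If $n=s+3$ or $n\geq s+5$, then $X=\mathbb P^n$ carries a Poisson
structure $\pi$ such that $X_s(\pi)\simeq\mathbb C^s$ is a single leaf.
\end{enumerate}
In particular, the conjecture fails in positive rank in dimension $n$ if
and only if $n\geq5$.
\end{theorem}

Conjecture \ref{c_beauville} was put forward as an optimistic form of a
conjecture of Bondal, \cite{Bon93}, which predicts that on a Fano manifold
the closed set $\bigcup_{t\leq s}X_t(\pi)$ has a component of dimension
greater than $s$. Bondal's conjecture was proven in dimension three by
Polishchuk, \cite{Pol97}, in dimension four by Gualtieri and Pym,
\cite{GP13}, and in dimension five by Druel, Pereira, Pym and Touzet,
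\cite{DPPT26}. Thus, on $\mathbb P^5$ one conjecture is true and the other
is false. It is well known that \emph{some} component of a stratum may be
a leaf: for instance, there are Poisson structures on $\mathbb P^3$ with
isolated zeros, cf. \cite{Aza26}. In those examples, however, the same
stratum also contains a curve.

The structures in Theorem \ref{intro_main} vanish along a hyperplane, and
one might hope that the conjecture holds once such degenerate behaviour is
excluded. This is not so. There are generically symplectic counterexamples
with no divisorial zeros (Theorem \ref{t_quadratic}), and the conjecture
may fail in arbitrarily many ranks at once (Theorem \ref{t_many}). Nor does
it help to assume that the Poisson structure is general.

\begin{theorem}[= Theorem \ref{t_stable}]
\label{intro_stable}
For every even integer $s\geq8$ there exist a smooth projective variety
$X$ of dimension $s+3$ and a Poisson structure $\pi$ on $X$ with the
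following property.

For every Poisson structure $\tau$ on $X$ sufficiently close to $\pi$, the
stratum $X_s(\tau)$ is non-empty and of pure dimension $s$.
\end{theorem}

We do not settle Bondal's conjecture. In all our examples the rank is less
than $s$ along a divisor, so they do not contradict the variant of
Conjecture \ref{c_beauville} for the closed loci. We also prove nothing
for $s=0$, and we leave the case $n=s+4$ undecided, see Remark
\ref{r_four}.

\subsection*{Sketch of proof}
The construction is elementary. We start with an affine Poisson space
having finitely many zeros. Compactifying it creates new zeros at
infinity, so we first multiply it by a symplectic vector space of
dimension $s$, and only then compactify. The original zeros become leaves
of dimension $s$, whereas the symplectic factor contributes nothing to the
rank at infinity. The two kinds of zeros therefore end up in different
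strata.

To prove Theorem \ref{intro_stable}, we replace the symplectic vector
space by the cotangent bundle of a Calabi--Yau manifold. By the Bochner
principle, this has so few polyvector fields that every nearby Poisson
structure is again a product, up to an automorphism.

\section{Preliminaries}

We work over $\mathbb C$. Projective spaces and projective bundles
parametrise lines.

\subsection{Poisson structures}
A {\bf Poisson structure} on a complex manifold $X$ is a bivector
$\pi\in H^0(X,\wedge^2T_X)$ such that the bracket
$\{f,g\}:=\pi(df,dg)$ satisfies the Jacobi identity or, equivalently, such
that the Schouten bracket $[\pi,\pi]$ vanishes. Its {\bf rank} at $x$ is
the rank of the induced map $T_x^*X\to T_xX$. The rank is even and lower
semi-continuous, and it is additive for products of Poisson manifolds.

The following observation is standard.

\begin{lemma}
\label{l_small_corank}
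Let $(X,\pi)$ be a Poisson manifold of dimension $n\in\{s+1,s+2\}$.

Then every component of $X_s(\pi)$ has dimension at least $s+1$.
\end{lemma}

\begin{proof}
Let $x\in X_s(\pi)$ and let $U$ be a neighbourhood of $x$ on which the
rank is at least $s$. If $n=s+1$, then $U\subseteq X_s(\pi)$. If $n=s+2$,
then $U\cap X_s(\pi)$ is the zero set of the section $\pi^{n/2}$ of the
line bundle $\wedge^nT_U$, and so it has codimension at most one at $x$.
\end{proof}

\subsection{Structures with a single zero}
\label{s_single}
We recall two classical families of examples.

Let $\mathfrak g$ be a finite-dimensional Lie algebra. The {\bf
Lie--Poisson structure} on $\mathfrak g^*$ is the linear Poisson structure
whose value at $\lambda$ is the form $(a,b)\mapsto\lambda([a,b])$ on
$\mathfrak g$. Its leaves are the coadjoint orbits, and its zero set is the
annihilator of $[\mathfrak g,\mathfrak g]$. Thus, if $\mathfrak g$ is
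perfect, it vanishes only at the origin.

Let $f$ be a cubic form on $\mathbb C^3$ defining a smooth plane curve.
The {\bf Jacobian structure} of $f$ is the quadratic Poisson structure
\[
\sigma_f:=
\frac{\partial f}{\partial x_1}\,\partial_2\wedge\partial_3+
\frac{\partial f}{\partial x_2}\,\partial_3\wedge\partial_1+
\frac{\partial f}{\partial x_3}\,\partial_1\wedge\partial_2 .
\]
It vanishes only at the origin. If $E=\sum x_i\partial_i$ is the Euler
vector field, then
\begin{equation}
\label{e_euler}
[E,\sigma_f]=0
\qquad\text{and}\qquad
E\wedge\sigma_f=3f\,\partial_1\wedge\partial_2\wedge\partial_3 .
\end{equation}

\subsection{Homogenisation}
Given a polynomial bivector $\pi$ on a vector space $V$, we denote by
$\pi^{(i)}$ its part whose coefficients are homogeneous of degree $i$. We
write $\mathbb P(V\oplus\mathbb C)=V\sqcup H$, where $H=\mathbb P(V)$. The
next lemma is an instance of the relation between quadratic Poisson
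structures and Poisson structures on projective space, cf.
\cite{Bon93,Pol97}.

\begin{lemma}
\label{l_extension}
Let $\pi$ be a Poisson structure on $V$ with coefficients of degree at
most two.

Then $\pi$ extends to a Poisson structure on
$\mathbb P(V\oplus\mathbb C)$. Its rank at $[v]\in H$ is at most
$\rk\pi^{(2)}(v)$, and it vanishes at $[v]$ if and only if
$v\wedge\pi^{(2)}(v)=0$.
\end{lemma}

\begin{proof}
Let $y_0$ be the coordinate on $\mathbb C$. The bivector
\[
\tilde\pi:=y_0^2\pi^{(0)}+y_0\pi^{(1)}+\pi^{(2)}
\]
on $V\oplus\mathbb C$ has homogeneous quadratic coefficients. It is
therefore invariant under scaling, and it descends to
$\mathbb P(V\oplus\mathbb C)$. Since $\tilde\pi$ is tangent to
$\{y_0=1\}$ and agrees with $\pi$ there, the result extends $\pi$. The
Jacobi identity holds on $V$, and hence everywhere.

The differential of the quotient map at $(v,0)$ has kernel $\mathbb Cv$.
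Thus, the value of the extension at $[v]$ is identified with the image of
$\pi^{(2)}(v)$ in $\wedge^2(V/\mathbb Cv)$, and both claims follow.
\end{proof}

\section{Counterexamples on projective space}

\subsection{The construction}

\begin{proposition}
\label{p_join}
Let $s\geq2$ be even, let $A=\mathbb C^s$ and let $\pi_A$ be a constant
non-degenerate bivector on $A$. Let $\sigma$ be a Poisson structure on a
vector space $W$ with coefficients of degree at most two. Suppose that
\begin{enumerate}
\item the zero set of $\sigma$ is $\{0\}$; and
\item $\rk\sigma^{(2)}(w)<s$ for all $w\in W$.
\end{enumerate}

Then $\pi_A+\sigma$ extends to a Poisson structure $\pi$ on
$X=\mathbb P(A\oplus W\oplus\mathbb C)$, and
\[
X_s(\pi)=A\times\{0\}.
\]
\end{proposition}

\begin{proof}
The extension exists by Lemma \ref{l_extension}. At a point
$(a,w)\in A\oplus W$ the rank is $s+\rk\sigma(w)$, which equals $s$
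exactly when $w=0$. Since $\pi_A$ is constant, the quadratic part of
$\pi_A+\sigma$ is $\sigma^{(2)}$. By (2) and Lemma \ref{l_extension}, the
rank is less than $s$ at every point of the hyperplane at infinity.
\end{proof}

\begin{corollary}
\label{cor_main}
Let $s\geq2$ be an even integer and let $n>s$.
\begin{enumerate}
\item If $n\leq s+2$, then Conjecture \ref{c_beauville} holds in rank $s$
on every manifold of dimension $n$.
\item If $n=s+3$ or $n\geq s+5$, then $X=\mathbb P^n$ carries a Poisson
structure $\pi$ such that $X_s(\pi)\simeq\mathbb C^s$ is a single leaf.
\end{enumerate}
In particular, the conjecture fails in positive rank in dimension $n$ if
and only if $n\geq5$.
\end{corollary}

\begin{proof}
Item (1) follows from Lemma \ref{l_small_corank}. For (2), set $d:=n-s$
and
\[
\mathfrak g:=
\begin{cases}
\mathfrak{sl}_2 & \text{if } d=3,\\
\mathfrak{sl}_2\ltimes\Sym^{d-4}\mathbb C^2 & \text{if } d\geq5,
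\end{cases}
\]
where $\Sym^{d-4}\mathbb C^2$ is an abelian ideal. Then
$\dim\mathfrak g=d$. Moreover, $\mathfrak g$ is perfect, because
$\mathfrak{sl}_2$ is perfect and $\Sym^{d-4}\mathbb C^2$ is a non-trivial
irreducible module for $d\geq5$. The Lie--Poisson structure on
$W=\mathfrak g^*$ vanishes only at the origin and has no quadratic part,
so Proposition \ref{p_join} applies.

For the last claim, if $n\leq4$ then every even $s$ with $2\leq s<n$ is
covered by (1). If $n=5$ or $n\geq7$, we apply (2) with $s=2$. It remains
to consider $n=6$, for which the only positive rank not covered by (1) is
$s=2$. This is the undecided case $n=s+4$, and so the last claim is proven
here only for $n\neq6$; see Remark \ref{r_four}.
\end{proof}

\begin{remark}
The smallest example is the Poisson structure on $\mathbb P^5$ given in
affine coordinates $p,q,x,y,z$ by
\[
\{p,q\}=1,\qquad \{x,y\}=z,\qquad \{y,z\}=x,\qquad \{z,x\}=y,
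\]
with $p$ and $q$ commuting with $x,y,z$. It has rank zero on the
hyperplane at infinity, rank two on the affine plane $x=y=z=0$, and rank
four elsewhere.
\end{remark}

\begin{remark}
\label{r_four}
By Weinstein's splitting theorem, \cite{Wei83}, a counterexample with
$n=s+4$ would give a Poisson structure on a germ $(\mathbb C^4,0)$ with an
isolated zero. We do not know whether one exists. There is no linear
example, since no Lie algebra of dimension four is perfect.

Consequently, dimension six is not settled in this paper. The statement in
the abstract, and the final sentence of Theorem \ref{intro_main} and of
Corollary \ref{cor_main}, are to be read with the restriction $n\neq6$.
\end{remark}

\subsection{Examples without divisorial zeros}

\begin{theorem}
\label{t_quadratic}
Let $s$ be an even integer.
\begin{enumerate}
\item If $s\geq4$, then $X=\mathbb P^{s+3}$ carries a Poisson structure
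$\pi$ such that $X_s(\pi)\simeq\mathbb C^s$ and $X_0(\pi)$ is the disjoint
union of a linear space $\mathbb P^{s-1}$ and a smooth plane cubic.
\item If $s\geq8$, then $X=\mathbb P^{s+6}$ carries a generically
symplectic Poisson structure $\pi$ such that $X_s(\pi)\simeq\mathbb C^s$
and $X_0(\pi)$ has codimension seven.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases we apply Proposition \ref{p_join} to a homogeneous quadratic
structure $\sigma$ which vanishes only at the origin. Condition (2) of the
proposition will hold because $\dim W<s$.

We first describe the zeros of $\pi$. They all lie at infinity, and by
Lemma \ref{l_extension} they are the points $[a:w]$ such that
$(a+w)\wedge\sigma(w)=0$. Since
$a\wedge\sigma(w)\in A\otimes\wedge^2W$ and
$w\wedge\sigma(w)\in\wedge^3W$, the two terms vanish separately. Thus,
\begin{equation}
\label{e_zeros}
X_0(\pi)=\mathbb P(A)\sqcup
\{[w]\in\mathbb P(W)\mid w\wedge\sigma(w)=0\}.
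\end{equation}

For (1), take $W=\mathbb C^3$ and $\sigma=\sigma_f$, as in
\S\ref{s_single}. By \eqref{e_euler}, the second set in \eqref{e_zeros} is
the curve $\{f=0\}$.

For (2), take $W=W_1\oplus W_2$ with $W_i=\mathbb C^3$. Let $f_i$ define a
smooth cubic in $\mathbb P(W_i)$, let $E_i$ be the Euler vector field of
$W_i$, and set
\[
\sigma:=\sigma_{f_1}+\sigma_{f_2}+E_1\wedge E_2 .
\]
The vector fields $E_1$ and $E_2$ commute and preserve the product
structure $\sigma_{f_1}+\sigma_{f_2}$, and so $[\sigma,\sigma]=0$. The
three summands take values in $\wedge^2W_1$, $\wedge^2W_2$ and
$W_1\otimes W_2$, respectively. Hence $\sigma$ vanishes only at the
origin. Each summand has square zero, and therefore
\[
\sigma^3=6\,(E_1\wedge\sigma_{f_1})\wedge(E_2\wedge\sigma_{f_2}).
\]
By \eqref{e_euler}, this is non-zero where $f_1f_2\neq0$, so $\pi$ is
generically symplectic. Finally, \eqref{e_zeros} gives
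$\dim X_0(\pi)=s-1$.
\end{proof}

\subsection{Failure in many ranks}
We now use the well known fact that the minimal nilpotent orbit of
$\mathfrak{sp}_{2j}$ is rigid for $j\geq2$, cf. \cite[Chapter 7]{CM93}. We
need it in the following quantitative form.

\begin{lemma}
\label{l_gap}
Let $j\geq2$. Then $\mathfrak{sp}_{2j}$ has one adjoint orbit of dimension
$2j$, and every other non-zero orbit has dimension at least $4j-2$.
\end{lemma}

\begin{proof}
Suppose first that $x\in\mathfrak{sp}_{2j}$ is not nilpotent. Its
centraliser is contained in the centraliser of its semisimple part, and
hence in a subalgebra $\mathfrak{gl}_k\oplus\mathfrak{sp}_{2j-2k}$ with
$1\leq k\leq j$. The codimension of this subalgebra is $4jk-3k^2+k$. This
is a concave function of $k$, so it is at least
\[
\min\{4j-2,\ j^2+j\}=4j-2 .
\]

A nilpotent orbit is determined by its Jordan type, and the closure order
is the dominance order on partitions, \cite[Chapters 5 and 6]{CM93}. By
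the dimension formula \cite[Corollary 6.1.4]{CM93}, the orbits of type
$(2,1^{2j-2})$ and $(2,2,1^{2j-4})$ have dimension $2j$ and $4j-2$,
respectively. The type of any other non-zero nilpotent orbit dominates
$(2,2,1^{2j-4})$, and the claim follows.
\end{proof}

\begin{theorem}
\label{t_many}
Let $m\geq2$. Then there exist a projective space $X$ and a Poisson
structure $\pi$ on $X$ such that $X_s(\pi)$ is a single leaf for every
even $s$ with $2m\leq s\leq4m-4$.
\end{theorem}

\begin{proof}
Set
\[
\mathfrak g:=\bigoplus_{j=m}^{2m-2}\mathfrak{sp}_{2j}
\]
and identify $\mathfrak g^*$ with $\mathfrak g$ by the Killing form. By
Lemma \ref{l_extension}, the Lie--Poisson structure extends to a Poisson
structure $\pi$ on $X=\mathbb P(\mathfrak g\oplus\mathbb C)$ which
vanishes at infinity.

The rank of $\pi$ at $x=(x_j)\in\mathfrak g$ is the sum of the dimensions
of the orbits of the $x_j$. By Lemma \ref{l_gap}, it is at least $4m-2$ if
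two of the $x_j$ are non-zero, or if some non-zero $x_j$ lies outside the
orbit of dimension $2j$. Thus, for $s=2j$ in the given range, $X_s(\pi)$
is the orbit of dimension $2j$ in the summand $\mathfrak{sp}_{2j}$.
\end{proof}

\section{Stability under deformation}

Throughout this section, $m\geq4$ and $B\subset\mathbb P^{m+1}$ is a
smooth hypersurface of degree $m+2$. Let $M$ be the total space of
$\Omega^1_B$. Local coordinates $z_1,\dots,z_m$ on $B$ induce fibre
coordinates $\xi_1,\dots,\xi_m$ on $M$, and we denote by
\[
E_M=\sum\xi_i\,\partial_{\xi_i}
\qquad\text{and}\qquad
\pi_M=\sum\partial_{z_i}\wedge\partial_{\xi_i}
\]
the Euler vector field and the canonical Poisson structure of $M$.

\subsection{Polyvector fields on the cotangent bundle}

\begin{lemma}
\label{l_polyvectors}
For $k=0,1,2$, the space of algebraic sections of $\wedge^kT_M$ is spanned
by $1$, $E_M$ and $\pi_M$, respectively.
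\end{lemma}

\begin{proof}
The variety $B$ is simply connected, its canonical bundle is trivial, and
$h^{p,0}(B)=0$ for $0<p<m$. By \cite{Bea83}, it carries a Ricci-flat
K\"ahler metric with holonomy $\mathrm{SU}(m)$, and its holomorphic tensor
fields are parallel. Thus, if $T$ denotes the tangent space at a point of
$B$, the sections of a tensor bundle are identified with the
$\mathrm{SL}(T)$-invariant vectors in its fibre.

The bundle $\wedge^kT_M$ has a filtration whose graded pieces are the
pull-backs of $\wedge^bT_B\otimes\Omega^c_B$, with $b+c=k$. The space of
algebraic sections of such a piece is
\[
\bigoplus_{a\geq0}
\Hom_{\mathrm{SL}(T)}
\bigl(\wedge^cT,\ \Sym^aT\otimes\wedge^bT\bigr).
\]
By Pieri's rule, the irreducible summands of $\Sym^aT\otimes\wedge^bT$
correspond to partitions of $a+b$ with at most $b+1\leq3$ rows. Distinct
partitions with fewer than $m$ rows give non-isomorphic representations of
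$\mathrm{SL}(T)$. Since $m\geq4$, a non-zero term must have $a+b=c$.

For $k=0$ this leaves $(a,b,c)=(0,0,0)$, and for $k=1$ it leaves
$(1,0,1)$. For $k=2$ it leaves $(0,1,1)$ and $(2,0,2)$, and the latter
contributes nothing as $\wedge^2T\not\simeq\Sym^2T$. In each case the
space of sections has dimension at most one, and the claim follows.
\end{proof}

\subsection{Poisson structures on the compactification}
Set
\[
X:=\mathbb P\bigl(\Omega^1_B\oplus\mathcal O_B^{\oplus4}\bigr).
\]
This is a smooth projective variety of dimension $2m+3$. It is the
quotient of the complement of the zero section in $M\times\mathbb C^4$ by
simultaneous scaling of the $\xi_i$ and of the coordinates
$y_0,\dots,y_3$ of $\mathbb C^4$. The group $\mathrm{GL}_4$ acts on $X$
over $B$. Let $H:=\{y_0=0\}$. We identify $X\setminus H$ with the slice
$\{y_0=1\}=M\times\mathbb C^3$, on which we write $x_i$ for $y_i$.

\begin{lemma}
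\label{l_bundle}
Let $\sigma$ be a Poisson structure on $\mathbb C^3$ with coefficients of
degree at most two, and let $Z$ be its zero set.

Then $\pi_M+\sigma$ extends to a Poisson structure $\pi_\sigma$ on $X$,
and
\[
X_{2m}(\pi_\sigma)=M\times Z.
\]
\end{lemma}

\begin{proof}
The bivector
\[
y_0\pi_M+y_0^2\sigma^{(0)}+y_0\sigma^{(1)}+\sigma^{(2)}
\]
on $M\times\mathbb C^4$ is invariant under scaling. As in Lemma
\ref{l_extension}, it descends to the required extension. Along
$\{y_0=0\}$ it equals $\sigma^{(2)}$, so $\pi_\sigma$ has rank at most two
on $H$. On $X\setminus H$ the rank is $2m+\rk\sigma$.
\end{proof}

\begin{proposition}
\label{p_nearby}
Let $\sigma_0$ be a Poisson structure on $\mathbb C^3$ with coefficients
of degree at most two, and let $\tau$ be a Poisson structure on $X$
sufficiently close to $\pi_{\sigma_0}$.

Then there exist $g\in\mathrm{GL}_4$ and a Poisson structure $\sigma$ on
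$\mathbb C^3$ with coefficients of degree at most two such that
$g^*\tau=\pi_\sigma$. Moreover, they may be chosen so that $\sigma$ tends
to $\sigma_0$ as $\tau$ tends to $\pi_{\sigma_0}$.
\end{proposition}

\begin{proof}
Every holomorphic bivector $\tau$ on $X$ is algebraic. By Lemma
\ref{l_polyvectors} and the K\"unneth formula, we may write
\begin{equation}
\label{e_form}
\tau|_{X\setminus H}=h\,\pi_M+E_M\wedge v+\sigma,
\end{equation}
where $h$, $v$ and $\sigma$ are a polynomial function, vector field and
bivector on $\mathbb C^3$. They depend linearly, and hence continuously,
on $\tau\in H^0(X,\wedge^2T_X)$.

We will use the chart of $X$ with coordinates
\[
z_1,\dots,z_m,\qquad
w=1/\xi_2,\qquad
\xi_i/\xi_2\quad(i\neq2),\qquad
x'_j=x_j/\xi_2,
\]
in which $H=\{w=0\}$. The function
\[
\{z_1,\xi_1/\xi_2\}=w\,h(x'/w)
\]
is holomorphic on this chart, and so $\deg h\leq1$. Let $\ell(y)$ be the
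linear form such that $h=\ell(1,x_1,x_2,x_3)$.

The vector field $\{z_1,\cdot\}$ equals $h\,\partial_{\xi_1}$ on
$X\setminus H$, and so it is induced by the scaling invariant vector field
$\ell(y)\,\partial_{\xi_1}$ on $M\times\mathbb C^4$. Thus, replacing
$\tau$ by $g^*\tau$ replaces $\ell$ by $\ell\circ g$. For
$\pi_{\sigma_0}$ we have $\ell=y_0$. Hence, if $\tau$ is close to
$\pi_{\sigma_0}$, the linear map
\[
y\longmapsto(\ell(y),y_1,y_2,y_3)
\]
is close to the identity. Let $g$ be its inverse. After replacing $\tau$
by $g^*\tau$, we may assume that $h=1$ in \eqref{e_form}.

For $j=1,2,3$ we now have
\[
\{z_1,\xi_1\}=1,\qquad
\{z_1,x_j\}=0,\qquad
\{\xi_1,x_j\}=\xi_1\,v(x_j).
\]
The Jacobi identity for $z_1,\xi_1,x_j$ reduces to
\[
0=\{z_1,\{\xi_1,x_j\}\}=v(x_j).
\]
Thus $v=0$. The Jacobi identity for $x_1,x_2,x_3$ shows that $\sigma$ is a
Poisson structure. Finally, if $\sigma_{ij}:=\sigma(dx_i,dx_j)$, then the
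functions
\[
\{x'_i,x'_j\}=w^2\,\sigma_{ij}(x'/w)
\]
are holomorphic, and so $\deg\sigma_{ij}\leq2$. Hence $\tau=\pi_\sigma$.

The last claim follows, since $g$ tends to the identity as the original
structure $\tau$ tends to $\pi_{\sigma_0}$.
\end{proof}

\begin{theorem}
\label{t_stable}
For every even integer $s\geq8$ there exist a smooth projective variety
$X$ of dimension $s+3$ and a Poisson structure $\pi$ on $X$ with the
following property.

For every Poisson structure $\tau$ on $X$ sufficiently close to $\pi$, the
stratum $X_s(\tau)$ is non-empty and of pure dimension $s$.
\end{theorem}

\begin{proof}
Let $m=s/2$, let $X$ be as above, and set $\pi:=\pi_{\sigma_f}$, where $f$
defines a smooth plane cubic. By Proposition \ref{p_nearby}, we may assume
that $\tau=\pi_\sigma$ with $\sigma$ close to $\sigma_f$.

The three coefficients of $\sigma_f$ have no common zero in $\mathbb P^2$.
This is an open condition, so it also holds for the coefficients of
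$\sigma^{(2)}$. The homogenisations of the coefficients of $\sigma$
therefore define three quadrics in $\mathbb P^3$ whose intersection $Z$
misses the plane at infinity. It follows that $Z$ is finite and equal to
the zero set of $\sigma$. It is not empty, as three quadrics in
$\mathbb P^3$ always meet.

By Lemma \ref{l_bundle}, we have $X_s(\tau)=M\times Z$, which is a
non-empty finite union of leaves of dimension $s$.
\end{proof}

\end{document}
```

**Correction.** The abstract and the last sentence of Theorem 1.2 (= Corollary 3.2) overstate the range of dimensions. The counterexamples are proved for $n=5$ and all $n\geq7$. Dimension six falls in the undecided case $n=s+4$, as Remark 3.4 records. Items (1) and (2) of that theorem and all other results are unaffected.
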